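\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\h}{h}
\newcommand{\Spch}{\operatorname{Spc}^{\mathrm h}}
\newcommand{\bC}{\mathbf C}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\unit}{\mathbf 1}
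\newcommand{\modK}{{\sf mod}\text{-}\bK^c}
\newcommand{\ModK}{{\sf Mod}\text{-}\bK^c}
\newcommand{\VBF}{V^{BF}}

\begin{document}

\title[Annihilators and Nerves of Steel]{Annihilators and Nerves of Steel for\\ Monoidal Triangulated Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main theorems of Nakano, Vashaw and Yakimov on the homological spectrum of a rigidly-compactly generated monoidal triangulated category $\bK$. To each object of $\bK$ we attach a Serre ideal, its annihilator, which can only grow when the object is tensored on either side. This is used to compute the Balmer--Favi support of the pure-injective of any Serre ideal, and to show that stratification implies Nerves of Steel. The Uniformity Hypothesis is not needed. We also show, with no additional hypotheses, that Nerves of Steel passes from $\bK$ to its crossed product with any group.
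\end{abstract}

\maketitle

\section{Introduction}

Two spaces are attached to a rigid symmetric monoidal triangulated category $\bC$. The Balmer spectrum \cite{Bal05} consists of the prime thick ideals of $\bC$, and the homological spectrum \cite{Bal20} consists of the maximal Serre ideals of its Freyd envelope. The second space maps onto the first, and $\bC$ satisfies Nerves of Steel when this map is a homeomorphism. The condition can fail \cite{BHR,Cou}. On the other hand, Barthel, Heard and Sanders \cite{BHS} proved it for the compact part of a stratified category with weakly Noetherian spectrum.

In the absence of a symmetry, the Balmer spectrum goes back to Buan, Krause and Solberg \cite{BuKS} and was developed in \cite{NVY1,NVY2}. The homological spectrum in this generality is due to Nakano, Vashaw and Yakimov \cite{NVY}. Let $\bK$ be a rigidly-compactly generated monoidal triangulated category with compact part $\bK^c$, and let $\h:\bK^c\to\modK$ be the Yoneda embedding. We work with the following definition, given in \cite[Introduction and Remark 4.4]{NVY}; see also Remark \ref{r:prime} below.
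\medskip

\noindent
{\bf Definition.} A Serre ideal $\bS$ of $\modK$ {\em lies over} the thick ideal $\h^{-1}(\bS)$. A {\em homological prime} is a Serre ideal that is maximal among those lying over some fixed $\bP\in\Spc\bK^c$. The homological primes form the space $\Spch\bK^c$, and $\bK$ satisfies {\em Nerves of Steel} if
\[
\phi:\Spch\bK^c\to\Spc\bK^c,\qquad \phi(\bS):=\h^{-1}(\bS),
\]
is a homeomorphism.
\medskip

Each Serre ideal $\bS$ determines a pure-injective object $E_\bS$ of $\bK$. The first main theorem of \cite{NVY} computes its Balmer--Favi support when $\bS$ is prime. Our proof applies to every $\bS$.
\medskip

\noindent
{\bf Theorem A.} {\em If $\Spc\bK^c$ is Noetherian, then for every Serre ideal $\bS$ of $\modK$,}
\[
\VBF(E_\bS)=\{\phi(\bS') : \bS'\in\Spch\bK^c,\ \bS'\supseteq\bS\}.
\]

The second main theorem of \cite{NVY} derives Nerves of Steel from three assumptions: stratification, Noetherianity of $\Spc\bK^c$, and the Uniformity Hypothesis. The last of these asks that the set in Theorem A be the same for all homological primes $\bS$ in a fiber of $\phi$. Only the first assumption is needed.
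\medskip

\noindent
{\bf Theorem B.} {\em If $\bK$ is stratified by $\Spc\bK^c$, then $\bK$ satisfies Nerves of Steel.}
\medskip

Both theorems come from one construction. For $X\in\bK$, let $\Ann(X)$ be the largest Serre ideal that has no nonzero maps to the module $\Hom_\bK(-,X)$. It can only grow when $X$ is tensored with other objects. Moreover, if $\bP$ is in the support of $X$, then the annihilator of the localization of $X$ at $\bP$ lies over $\bP$. Taking $X=E_\bS$ gives one inclusion of Theorem A, and the other follows by exhibiting a single nonzero morphism. Taking $X=E_{\bS_1}\otimes Z\otimes E_{\bS_2}$, for a suitable $Z$, gives an upper bound for two homological primes inside their common fiber, which is Theorem B. Since we localize at $\bP$, the other points of the supports play no role, and this is why uniformity disappears.

The proofs in \cite{NVY} pass through the monoidal structures on the big module category and on its Gabriel quotients, the computation of the kernels of tensoring with $E_\bS$, the existence of Serre primes avoiding a multiplicative set, the classification of thick ideals, and a tensor product formula for pure-injectives. None of these results is used here.

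We owe several ideas to earlier work. The objects $E_\bS$ were introduced by Balmer, Krause and Stevenson \cite{BKS}. Comparing two homological primes by tensoring their pure-injectives is the method of \cite[Proposition 5.3]{Bal20} and \cite[Proposition 3.13]{BHS}, and inserting a middle factor $Z$ is the method of \cite[Proposition 7.4]{NVY}. In the symmetric case, Theorem A is close to \cite[Lemma 3.7]{BHS} and \cite[Proposition 5.11]{BHSZ}. Annihilators come from Krause's correspondence between Serre and definable subcategories \cite{Kr02}. Its tensor version in the symmetric setting \cite{Wag,BW} is the model for Lemma \ref{l:ann}.

Theorems A and B are proved in Section \ref{s:main}. An independent argument in Section \ref{s:crossed} removes the Noetherian and central generation hypotheses from \cite[Theorem C]{NVY}.
\medskip

\noindent
{\bf Theorem C.} {\em Let a group $G$ act on $\bK$ by monoidal triangulated autoequivalences. If $\bK$ satisfies Nerves of Steel, then so does $\bK\rtimes G$.}

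\section{The Balmer spectrum and the Balmer--Favi support}

Throughout, $\bK$ is a compactly generated triangulated category with a monoidal product that is exact and preserves coproducts in each variable, and $\bK^c$ is a rigid monoidal subcategory. The letters $A,B,C$ denote compact objects, and all ideals are two-sided. Rigidity gives natural isomorphisms
\begin{equation}\label{e:dual}
\Hom_\bK(C,\,A\otimes X\otimes B)\cong\Hom_\bK(A^*\otimes C\otimes{}^*B,\,X),\qquad X\in\bK,
\end{equation}
and evaluation maps $\ev_B:B^*\otimes B\to\unit$ such that $\id_B\otimes\ev_B$ is a split epimorphism \cite[\S2.10]{EGNO}.

A proper thick ideal $\bP$ of $\bK^c$ is {\em prime} if $A\otimes\bK^c\otimes B\subseteq\bP$ forces $A\in\bP$ or $B\in\bP$. The primes form the space $\Spc\bK^c$, whose closed sets are the intersections of the sets $V(A):=\{\bP : A\notin\bP\}$. Thus
\[
\overline{\{\bP\}}=\bigcap_{A\notin\bP}V(A)=\{\bQ : \bQ\subseteq\bP\}.
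\]
By rigidity, every thick ideal is the intersection of the primes containing it \cite[Proposition 4.1.1]{NVY2}. Set
\[
\bJ_\bP:=\{A : V(A)\subseteq\overline{\{\bP\}}\}=\bigcap_{\bQ\not\subseteq\bP}\bQ .
\]
Borrowing a term from \cite{BF}, call $\bP$ {\em visible} if $\bJ_\bP\not\subseteq\bP$.

\begin{lemma}\label{l:visible}
Let $\bP\in\Spc\bK^c$.
\begin{enumerate}
\item[(a)] A thick ideal that is not contained in $\bP$ contains $\bJ_\bP$.
\item[(b)] If $\Spc\bK^c$ is Noetherian, then $\bP$ is visible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Such an ideal is an intersection of primes $\bQ\not\subseteq\bP$.

(b) Choose $B\notin\bP$ with $V(B)$ minimal. Given $A\notin\bP$, there is $C$ with $A\otimes C\otimes B\notin\bP$. Since $V(A\otimes C\otimes B)\subseteq V(A)\cap V(B)$, minimality gives $V(B)\subseteq V(A)$. Hence $B\in\bJ_\bP$.
\end{proof}

For a thick ideal $\bI$, let $\bI^\perp$ consist of the objects of $\bK$ that receive no nonzero map from $\bI$. The Rickard idempotents of $\bI$ form a triangle
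\[
e_\bI\to\unit\to f_\bI\to\Sigma e_\bI
\]
such that, for every $X\in\bK$, the object $e_\bI\otimes X$ is in the localizing subcategory generated by $\bI$, and $f_\bI\otimes X\in\bI^\perp$; see \cite[Theorem 3.1 and Lemma 3.2]{CV}. It follows that $e_\bI\otimes X=0$ if and only if $X\in\bI^\perp$.

The {\em Balmer--Favi support} \cite{BF,CV} is defined using the ideals of compact objects supported on $\overline{\{\bP\}}$ and on $\{\bQ : \bP\notin\overline{\{\bQ\}}\}$. These ideals are $\bJ_\bP$ and $\bP$, so
\begin{equation}\label{e:BF}
\VBF(X):=\{\bP : e_{\bJ_\bP}\otimes f_\bP\otimes X\neq0\}=\{\bP : f_\bP\otimes X\notin\bJ_\bP^\perp\}.
\end{equation}
Every point of $\VBF(X)$ is visible, because $\bJ_\bP\subseteq\bP$ would give $f_\bP\otimes X\in\bP^\perp\subseteq\bJ_\bP^\perp$.

\begin{definition}\label{d:strat}
The category $\bK$ is {\em stratified by} $\Spc\bK^c$ if
\[
W\mapsto\{X : \VBF(X)\subseteq W\}\qquad\text{and}\qquad \bL\mapsto\bigcup_{X\in\bL}\VBF(X)
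\]
are mutually inverse bijections between the subsets of $\Spc\bK^c$ and the localizing ideals of $\bK$.
\end{definition}

\section{The module category and homological primes}

Let $\ModK$ be the category of contravariant additive functors from $\bK^c$ to abelian groups, and write
\[
\h(X)=\hat X:=\Hom_\bK(-,X)|_{\bK^c},\qquad X\in\bK.
\]
The finitely presented modules, that is, the cokernels of maps $\hat A\to\hat B$, form an abelian subcategory $\modK$. We use four standard facts, none of which involves the monoidal product.

\begin{enumerate}
\item[(F1)] For $X\in\bK$, the functor $\Hom(-,\hat X)$ is exact on $\modK$ \cite[\S2]{Kr00}.
\item[(F2)] If $H:\bK\to\ModK$ is homological and preserves coproducts, then $H(Y)$ is the filtered colimit of the $H(C)$, taken over all maps $C\to Y$ with $C$ compact \cite[Corollary 2.4]{Kr00}.
\item[(F3)] Every injective module has the form $\hat E$ for a pure-injective $E\in\bK$, unique up to isomorphism \cite[Corollary 1.9]{Kr00}.
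\item[(F4)] Let $\bS$ be a Serre subcategory of $\modK$, and let $\overrightarrow{\bS}$ be the localizing subcategory of $\ModK$ that it generates. Then $\overrightarrow{\bS}\cap\modK=\bS$. The quotient functor $q_\bS:\ModK\to(\ModK)/\overrightarrow{\bS}$ is an exact functor to a Grothendieck category, and it has a right adjoint $r_\bS$ \cite[\S2]{Kr97}.
\end{enumerate}

Day convolution is the right exact monoidal product on $\modK$ that extends $\hat A\otimes\hat B=\h(A\otimes B)$. Tensoring with $\hat A$ on either side is exact, since $\hat A$ has both duals. A {\em Serre ideal} is a Serre subcategory of $\modK$ that is closed under tensoring on both sides. It suffices to check closure under tensoring with the $\hat A$, because every object is a quotient of one of them.

The space $\Spch\bK^c$ from the introduction has as closed sets the intersections of the sets $\{\bS : \hat A\notin\bS\}=\phi^{-1}(V(A))$. Consequently, Nerves of Steel holds if and only if $\phi$ is bijective.

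\begin{definition}
A prime $\bP$ {\em lives over} a Serre ideal $\bS$ if some Serre ideal containing $\bS$ lies over $\bP$.
\end{definition}

The union of a chain of Serre ideals over $\bP$ again lies over $\bP$. By Zorn's lemma, $\bP$ therefore lives over $\bS$ if and only if $\bP=\phi(\bS')$ for a homological prime $\bS'\supseteq\bS$.

\begin{remark}\label{r:prime}
Two descriptions of homological primes are presented as equivalent in \cite{NVY}: the maximal Serre primes over $\bP$, and the maximal Serre ideals over $\bP$. We have taken the second, which is the one used in the proof of \cite[Theorem B]{NVY}. The two agree when primality is tested on pairs of Serre ideals, as follows.

Let $\bS$ be a maximal Serre ideal over $\bP$, and suppose that $\bS_1\otimes\bS_2\subseteq\bS$ for Serre ideals $\bS_1,\bS_2\not\subseteq\bS$. The modules that have a finite filtration with factors in $\bS\cup\bS_i$ form a Serre ideal strictly larger than $\bS$. It therefore contains some $\hat A_i$ with $A_i\notin\bP$. By right exactness, $\hat A_1\otimes\hat C\otimes\hat A_2\in\bS$ for all $C$, which is impossible because $\bP$ is prime.

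In \cite[Definition 4.1]{NVY} primality is tested on pairs of objects. That form of the comparison is neither used nor reproved here.
\end{remark}

\section{Annihilators and pure-injectives}

\begin{definition}
The {\em annihilator} of $X\in\bK$ is
\[
\Ann(X):=\{F\in\modK : \Hom(\hat A\otimes F\otimes\hat B,\,\hat X)=0\ \text{ for all } A,B\in\bK^c\}.
\]
\end{definition}

\begin{lemma}\label{l:ann}
Let $X,Y,Z\in\bK$.
\begin{enumerate}
\item[(a)] $\Ann(X)$ is a Serre ideal.
\item[(b)] $\Ann(X)\subseteq\Ann(Y\otimes X\otimes Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The functors $F\mapsto\Hom(\hat A\otimes F\otimes\hat B,\hat X)$ are exact by (F1). Their common kernel is thus a Serre subcategory, and it is clearly closed under tensoring with representable modules.

(b) Let $F\in\Ann(X)$. Applying \eqref{e:dual} to a presentation of $F$ gives
\[
\Hom(F,\h(A\otimes X\otimes B))\cong\Hom(\h(A^*)\otimes F\otimes\h({}^*B),\,\hat X)=0 .
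\]
Since $\Hom(F,-)$ preserves filtered colimits, (F2) lets us replace first $B$ by $Z$ and then $A$ by $Y$. So $\Hom(F,\h(Y\otimes X\otimes Z))=0$. By (a), the same holds for each $\hat A\otimes F\otimes\hat B$ in place of $F$.
\end{proof}

The next proposition turns a point of the support into a Serre ideal over that point.

\begin{proposition}\label{p:key}
If $\bP\in\VBF(X)$, then $\bP$ lives over $\Ann(X)$.
\end{proposition}

\begin{proof}
The Serre ideal $\bT:=\Ann(f_\bP\otimes X)$ contains $\Ann(X)$ by Lemma \ref{l:ann}. By Yoneda's lemma, a thick ideal $\bI$ is contained in $\h^{-1}(\bT)$ if and only if $f_\bP\otimes X\in\bI^\perp$. Thus $\h^{-1}(\bT)$ contains $\bP$, and by \eqref{e:BF} it does not contain $\bJ_\bP$. Lemma \ref{l:visible}(a) now gives $\h^{-1}(\bT)=\bP$.
\end{proof}

We recall the object $E_\bS$ attached to a Serre ideal $\bS$ in \cite{BKS,NVY}. Let $\iota:q_\bS(\hat\unit)\to\overline E$ be an injective envelope. As $q_\bS$ is exact, $r_\bS(\overline E)$ is injective, and $E_\bS$ is the pure-injective with $\h(E_\bS)=r_\bS(\overline E)$. By Yoneda's lemma, the map adjoint to $\iota$ is $\h(\eta)$ for a morphism $\eta:\unit\to E_\bS$. We need only two properties:
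\begin{equation}\label{e:E}
\bS\subseteq\Ann(E_\bS)\qquad\text{and}\qquad\ker\h(\eta)\in\overrightarrow{\bS}.
\end{equation}
The first holds because $\bS$ is an ideal and $\Hom(F,r_\bS\overline E)=\Hom(q_\bS F,\overline E)=0$ for $F\in\bS$. The second holds because the monomorphism $\iota$ factors through $q_\bS\h(\eta)$.

\section{From stratification to Nerves of Steel}\label{s:main}

By Lemma \ref{l:visible}(b), Theorem A is a special case of the following statement.

\begin{theorem}\label{t:A}
For every Serre ideal $\bS$, the set $\VBF(E_\bS)$ consists of the visible primes that live over $\bS$.
\end{theorem}

\begin{proof}
Write $E=E_\bS$. A point of $\VBF(E)$ is visible, and it lives over $\bS$ by Proposition \ref{p:key} and \eqref{e:E}.

Conversely, let $\bT\supseteq\bS$ lie over $\bP$, and let $B\in\bJ_\bP\setminus\bP$. Since $B^*\otimes B\in\bJ_\bP$, it suffices by \eqref{e:BF} to show that the composite
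\[
B^*\otimes B\xrightarrow{\ \ev_B\ }\unit\xrightarrow{\ \eta\ }E\longrightarrow f_\bP\otimes E
\]
is nonzero. Apply the functor $q_\bT\h$, which is homological and preserves coproducts.

The third map becomes a monomorphism. Indeed, $q_\bT\h$ vanishes on $\bP$, hence on the localizing subcategory generated by $\bP$, hence on $e_\bP\otimes E$. The second map also becomes a monomorphism, since $\ker\h(\eta)\in\overrightarrow{\bS}\subseteq\overrightarrow{\bT}$.

The first map remains nonzero. Otherwise the image $F$ of $\h(\ev_B)$ would be in $\bT$, by (F4). The epimorphism $\h(\id_B\otimes\ev_B)$ factors through $\hat B\otimes F$, so we would get $\hat B\in\bT$, contrary to $B\notin\bP$.
\end{proof}

\begin{theorem}\label{t:B}
If $\bK$ is stratified by $\Spc\bK^c$, then $\phi$ is a homeomorphism.
\end{theorem}

\begin{proof}
Fix $\bP$; we show that exactly one homological prime lies over it. Under the order-preserving bijections of Definition \ref{d:strat}, the complement of $\{\bP\}$ corresponds to
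\[
\bN:=\{X\in\bK : \bP\notin\VBF(X)\}.
\]
So $\bN$ is a maximal proper localizing ideal. In particular $\bP\in\VBF(\unit)$. Hence $\bP$ is visible, and it is in the image of $\phi$ by Proposition \ref{p:key}.

Let $\bS_1,\bS_2$ be homological primes over $\bP$, with pure-injectives $E_1,E_2$. By Theorem \ref{t:A}, neither $E_1$ nor $E_2$ is in $\bN$. The localizing ideal
\[
\{X\in\bK : X\otimes Z\otimes E_2\in\bN\ \text{ for all } Z\in\bK\}
\]
contains $\bN$ but not $\unit$, so it equals $\bN$. Thus $\bP\in\VBF(E_1\otimes Z\otimes E_2)$ for some $Z\in\bK$. By Proposition \ref{p:key}, some Serre ideal $\bT$ over $\bP$ contains $\Ann(E_1\otimes Z\otimes E_2)$. This annihilator contains both $\bS_1$ and $\bS_2$, by \eqref{e:E} and Lemma \ref{l:ann}(b). Maximality gives $\bS_1=\bT=\bS_2$.
\end{proof}

\begin{remark}
The Uniformity Hypothesis holds trivially when $\phi$ is injective, so it is a consequence of stratification. In particular, it can be dropped from the assumptions of \cite[Theorem 9.5]{NVY} on finite tensor categories.
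\end{remark}

\section{Nerves of Steel for crossed products}\label{s:crossed}

We restate Nerves of Steel in a form that does not mention primes, after which it passes directly to crossed products. The first step is a variant of the usual prime avoidance argument; compare \cite[Proposition 5.1]{NVY}.

\begin{lemma}\label{l:min}
Let $\bS$ be a Serre ideal. Every prime $\bP$ that is minimal among those containing $\h^{-1}(\bS)$ lives over $\bS$.
\end{lemma}

\begin{proof}
By Zorn's lemma, choose a Serre ideal $\bT\supseteq\bS$ that is maximal subject to $\bQ:=\h^{-1}(\bT)\subseteq\bP$. By minimality of $\bP$, it is enough to show that $\bQ$ is prime. Suppose that $A\otimes\bK^c\otimes B\subseteq\bQ$ with $A,B\notin\bQ$. Since tensoring with representable modules is exact,
\[
\{F : F\otimes\hat C\otimes\hat B\in\bT\ \text{ for all } C\}
\]
is a Serre ideal. It contains $\bT$ and $\hat A$, so it contains some $\hat A_1$ with $A_1\notin\bP$. In the same way, the Serre ideal $\{F : \hat A_1\otimes\hat C\otimes F\in\bT\text{ for all }C\}$ contains $\bT$ and $\hat B$, so it contains some $\hat B_1$ with $B_1\notin\bP$. Then $A_1\otimes\bK^c\otimes B_1\subseteq\bP$, a contradiction.
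\end{proof}

\begin{proposition}\label{p:greatest}
The category $\bK$ satisfies Nerves of Steel if and only if there is a greatest Serre ideal over each thick ideal of $\bK^c$.
\end{proposition}

\begin{proof}
A greatest Serre ideal over a prime is the only maximal one, which proves sufficiency. Conversely, assume Nerves of Steel. The unique homological prime $\bS_\bP$ over $\bP$ then contains every Serre ideal over $\bP$.

Let $\bI$ be a thick ideal. The intersection of a chain of primes is prime, so each prime containing $\bI$ contains one that is minimal with this property. Hence $\bI$ is the intersection of these minimal primes $\bP$. The intersection of the corresponding $\bS_\bP$ therefore lies over $\bI$. By Lemma \ref{l:min}, it contains every Serre ideal over $\bI$.
\end{proof}

Let $G$ act on $\bK$ by monoidal triangulated autoequivalences $T_g$. The compact part $\bK^c\rtimes G$ of the crossed product is the direct sum of copies $\bK^c\boxtimes g$ of $\bK^c$, indexed by $g\in G$, with
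\[
(A\boxtimes g)\otimes(B\boxtimes g')=(A\otimes T_gB)\boxtimes gg' .
\]

\begin{theorem}\label{t:C}
If $\bK$ satisfies Nerves of Steel, then so does $\bK\rtimes G$.
\end{theorem}

\begin{proof}
The finitely presented modules over $\bK^c\rtimes G$ are the finite sums of modules $F\boxtimes g$ with $F\in\modK$, and they are multiplied by the same formula. Tensoring with the $\hat\unit\boxtimes g$ on the right shows that a Serre ideal has the same component in every degree. Tensoring with them on the left shows that this component is $G$-stable. Thus the Serre ideals for $\bK^c\rtimes G$ correspond to the $G$-stable Serre ideals of $\modK$. The same argument applies to thick ideals, as in \cite{HV}. Both correspondences preserve inclusions, and they commute with $\h^{-1}$.

Let $\bI$ be a $G$-stable thick ideal of $\bK^c$. By Proposition \ref{p:greatest}, there is a greatest Serre ideal over $\bI$. The group $G$ permutes the Serre ideals over $\bI$, so the greatest one is $G$-stable. Hence $\bK\rtimes G$ satisfies the criterion of Proposition \ref{p:greatest}.
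\end{proof}

Combining Theorems \ref{t:B} and \ref{t:C}, the crossed product of a stratified category with any group satisfies Nerves of Steel. This contains \cite[Theorem 8.5]{NVY}.

\end{document}
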